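\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{informal}{Informal Theorem}
\newcommand{\E}{\mathbb E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\sigs}{\mathbf s}

\title{Below $2e$: Secretary Allocation with Interdependent Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study random-order allocation of items to agents whose values depend on the signals of all agents. For valuations that are XOS over items and subadditive over signals, Feldman, Mauras, Mohan and Reiffenh\"auser (2025) gave a $2e$-competitive algorithm, where $2e\approx5.44$. No better ratio was known even for one item.

We show that for one item, and more generally for valuations additive over items, the optimal ratio is exactly $4$. The lower bound also shows that the known ratio $4$ for valuations that are XOS over signals is optimal. For the full class of XOS valuations we give a $5.38$-competitive algorithm, and we prove that no algorithm is $4.04$-competitive. Thus $2e$ is not optimal, and the single-choice ratio does not extend to XOS buyers, as it does without interdependence.
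\end{abstract}

\section{Introduction}

In the secretary problem, agents arrive in random order and one of them must be selected on arrival. The optimal competitive ratio is $e$ \cite{Dynkin}. The same ratio is achievable when many items are allocated to buyers with XOS valuations \cite{KRTV}.

Under \emph{interdependent values} \cite{MW}, each agent holds a signal and every value may depend on every signal. An online algorithm must then serve an agent before it knows her value. Mauras, Mohan and Reiffenh\"auser \cite{MMR} obtained the ratio $2e$ for one item when values are subadditive over signals. Feldman, Mauras, Mohan and Reiffenh\"auser \cite{FMMR} extended this to XOS valuations over items, and obtained the ratio $4$ when values are also XOS over signals. To our knowledge these are the best previous guarantees, and the only previous lower bound is the classical $e$.

\paragraph{Question 1:} What is the optimal ratio for a single item under subadditivity over signals?

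\paragraph{Question 2:} Is the optimal ratio for XOS buyers equal to $2e$, or to the single-item ratio?

\subsection{Our Results}

We answer Question 1 exactly and rule out both alternatives in Question 2. Table~\ref{tab} lists the bounds.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|c|l|}
\hline
Over items & Over signals & Previous range & This paper\\
\hline
Single item, additive & Subadditive & $[e,2e]$ & exactly $4$ (Theorems \ref{thm:add}, \ref{thm:four})\\
Unit demand & Subadditive & $[e,2e]$ & $[4,\,5.38]$ (Theorems \ref{thm:xos}, \ref{thm:four})\\
XOS & Subadditive & $[e,2e]$ & $[4.04,\,5.38]$ (Theorems \ref{thm:xos}, \ref{thm:sep})\\
Any of the above & XOS & $[e,4]$ & exactly $4$ (Theorem \ref{thm:four} and \cite{FMMR})\\
\hline
\end{tabular}
\caption{The optimal competitive ratio in the non-strategic setting.}\label{tab}
\end{table}

\begin{informal}
For valuations that are additive over items and subadditive over signals, the optimal competitive ratio is $4$.
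\end{informal}

It is natural to conjecture that $4$ is the answer for all XOS buyers. This is false.

\begin{informal}
For valuations that are XOS over items and subadditive over signals, the optimal competitive ratio lies between $4.04$ and $5.38$.
\end{informal}

We do not determine the exact constant in this last case. Our algorithms use no assumption beyond those of \cite{FMMR}, and we do not restrict their running time.

\paragraph{Using the final values.} The analysis in \cite{FMMR} credits an agent only with her value at the time she arrives. Such an analysis cannot beat $2e$: take a hard classical instance and double all values once every signal is present. An improvement must therefore use the final value of an agent who belongs to the optimum.

For one item, we rank agents by a score that discounts value resting on a few signals. If the best agent loses to a rival, that rival also provides value when the best agent is absent. An inequality for intersecting set families turns this into the ratio $4$.

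For XOS buyers, we first offer each item at half the usual rate. This costs value mainly on items whose dual price depends on the presence of their optimal owner. Only a few agents can have such an effect on a price. We identify them near the end and offer the item to all of them.

\subsection{Related Work}

\paragraph{Online Resource Allocation.} Recomputing a solution on the arrived agents, and bounding availability by running time backwards, is the method of Kesselheim et al.\ \cite{KRTV}, also used in \cite{FMMR}. Continuous arrival times are a standard device; see \cite{FNS}. Our lower bound of $4$ embeds Smith's secretary problem with uncertain employment \cite{Smith}, whose value is $1/4$ when offers are accepted with probability $1/2$. Esfandiari and Hajiaghayi \cite{EH} show that $1-1/e$ is optimal for prophet secretary with XOS buyers. The market in Section~\ref{sec:sep} forces a similar loss and also hides the optimal bundles.

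\paragraph{Interdependent Values.} Eden et al.\ \cite{EFFGK} introduced the evaluation of agents on a random sample of the signals. Feldman \cite{Feldman} recently found the optimal ratio of universally truthful offline single-item auctions under submodularity over signals. One mechanism there also mixes full and partial values in a score, and is analyzed by comparing two states of the optimal bidder, as in our Lemma~\ref{lem:rival}. We do not consider incentives; see \cite{MMR,FMMR} for truthful online mechanisms.

\section{Model and Preliminaries}

We use the model of \cite{FMMR}. There are $n$ agents and $m$ items. Agent $i$ has a signal $s_i\ge0$ and a valuation $v_i(X,\sigs)\ge 0$, monotone in the bundle $X$ and in the signals, with $v_i(\emptyset,\sigs)=0$. The profile $\sigs_A$ has the signals outside $A$ set to zero. We abbreviate $v_i(X,A)=v_i(X,\sigs_A)$ and $v_i(X)=v_i(X,\sigs)$.

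\subsection{Complement-Free Valuations}

\begin{definition}
A valuation is \emph{subadditive over signals} if $v(X,\sigs)\le v(X,\sigs_A)+v(X,\sigs_{[n]\setminus A})$ for all $X$, $\sigs$ and $A$.
\end{definition}

Together with monotonicity, this gives
\begin{equation}\label{eq:cover}
v_i(X)\le v_i(X,B_1)+\dots+v_i(X,B_k)\qquad\text{whenever }B_1\cup\dots\cup B_k=[n].
\end{equation}
The narrower class of valuations that are \emph{XOS over signals} appears only in a lower bound. It contains all nonnegative linear functions of the signals.

\begin{definition}
A valuation is \emph{XOS over items} if, for each signal profile and bundle $X$, there are \emph{supporting weights} $p_j\ge0$ with $p(X)=v(X,\sigs)$ and $p(T)\le v(T,\sigs)$ for all $T\subseteq X$. Here $p(T)=\sum_{j\in T}p_j$. It is \emph{additive} if $v(X,\sigs)=\sum_{j\in X}v(\{j\},\sigs)$.
\end{definition}

\subsection{Approximation Ratio}

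The algorithm knows $n$. Agents arrive in uniformly random order. Each reveals her signal and valuation function on arrival and irrevocably receives a bundle $X_i$. The welfare $ALG=\sum_i v_i(X_i)$ and the optimum $OPT$ are evaluated at the full signal profile; such agents are called farsighted in \cite{MMR}. An algorithm is \emph{$\beta$-competitive} if $\E[ALG]\ge OPT/\beta$ on every instance.

\subsection{Offer Rules}

Our algorithms draw $n$ uniform numbers in $[0,1]$, sort them, and attach them to the successive arrivals. The agents then have independent uniform arrival times. The set $A_t$ of agents arrived by time $t$ is a \emph{$t$-sample}: it contains each agent independently with probability $t$.

An \emph{offer rule} specifies a random bundle $X_i(A,t)$ for every $i\in A$. Its law depends only on $t$ and on the signals and valuations in $A$, and not on their order. An agent $i$ arriving at time $t$ receives the available items in a fresh draw of $X_i(A_t,t)$. The rule has \emph{load} $c(t)$ if $\sum_{i\in A}\Pr[j\in X_i(A,t)]\le c(t)$ for all $A$ and $j$. Our loads are piecewise constant and vanish near $0$.

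\begin{lemma}\label{lem:offer}
For valuations that are XOS over items, an offer rule with load $c$ obtains
\[
\E[ALG]\ge\int_0^1\frac{q(t)g(t)}{t}\,dt,\quad\text{where}\quad q(t)=e^{-\int_0^t c(u)\,du/u},\quad g(t)=\E\sum_{i\in A_t}v_i(X_i(A_t,t)).
\]
\end{lemma}

This is a continuous form of the argument in \cite{KRTV,FMMR}. The proof is in the appendix.

\section{Secretary Algorithm for XOS Buyers}

Set $a=1/3$, $b=0.3888$ and $r=0.972$. For a set $B$ of agents, consider the following linear program. Choose a distribution over bundles for each $i\in B$, so that each item is used at most $1/2$ times in expectation, maximizing the expected total of the values $v_i(\cdot,B)$. Let $W(B)$ be its value. By duality there are prices $P_j(B)\ge0$ such that
\begin{equation}\label{eq:dual}
W(B)=\frac12\sum_jP_j(B)+\sum_{i\in B}\max_X\Big(v_i(X,B)-\sum_{j\in X}P_j(B)\Big).
\end{equation}
All optimal solutions and prices are chosen as functions of the signals and valuations in $B$ alone.

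Fix $t\in[r,1]$ and a set $A$. Draw $\tau\in[a,b]$ with density proportional to $\tau^{-3/2}$. Form $B\subseteq A$ by keeping each agent independently with probability $\tau/t$, and write $\xi_i=\ind[i\in B]$. For $i\in A$ define
\[
\ell_{ij}(A,t)=\max_{y\ge0}\E\big[(\xi_i-\tfrac12)\,\ind[P_j(B)>y]\big],\qquad
\eta_t=\frac{\E[\tau]}{6t},\qquad
x_{ij}(A,t)=\min\Big\{1,\frac{\ell_{ij}(A,t)}{\eta_t}\Big\}.
\]
The number $\ell_{ij}$ measures how much high prices for $j$ depend on agent $i$. It is nonnegative, since $y$ may be large.

\begin{algorithm}[h]
When agent $i$ arrives at time $t$, make the following offer.
\begin{itemize}
\item If $t<a$: nothing.
\item If $a\le t\le b$: a bundle drawn from her distribution in the solution of value $W(A_t)$.
\item If $b<t<r$: her bundle in an optimal allocation to $A_t$ under the values $v_k(\cdot,A_t)$.
\item If $t\ge r$: each item $j$ independently with probability $x_{ij}(A_t,t)$.
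\end{itemize}
\caption{XOS over items, subadditive over signals}\label{alg:xos}
\end{algorithm}

For the analysis, normalize $OPT=1$. Fix an optimal partition $(O_i)$ of the items, and let $(p_j)_{j\in O_i}$ be supporting weights for $v_i(O_i)$. Then $\sum_jp_j=1$. Define
\[
\alpha(t)=\sum_i\E[v_i(O_i,A_t)\mid i\in A_t],\qquad
\omega(t)=\sum_i\sum_{j\in O_i}p_j\,\E[x_{ij}(A_t,t)\mid i\in A_t].
\]

\begin{theorem}\label{thm:xos}
Algorithm~\ref{alg:xos} is $5.38$-competitive for valuations that are XOS over items and subadditive over signals.
\end{theorem}

\begin{proof}
The four phases have loads $0$, $1/2$, $1$ and $13$, the last by Lemma~\ref{lem:list} below. In the last three phases, $q(t)$ therefore equals
\[
(3t)^{-1/2},\qquad \frac{0.36}{t},\qquad \frac{0.36}{r}\Big(\frac rt\Big)^{13},
\]
respectively. In particular $\int_a^bq=4/75$ and $\int_r^1q=0.03(1-r^{12})>0.00866$.

Let $\omega=\inf_{t\in[r,1]}\omega(t)\in[0,1]$. We bound the contribution of each phase in Lemma~\ref{lem:offer}. In the second phase, $g(t)\ge\E[W(A_t)]$ by monotonicity. The density of $\tau$ is proportional to $q(\tau)/\tau$, so Lemma~\ref{lem:early} below gives
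\[
\int_a^b\frac{q(t)g(t)}t\,dt\ge\frac12\int_a^bq\alpha+\frac4{75}\Big(\frac{1-\omega}6-0.017\Big).
\]
In the third phase, giving $O_i$ to each $i\in A_t$ is feasible, so $g(t)\ge t\alpha(t)$. In the fourth phase, $v_i(X)\ge p(X\cap O_i)$ gives $g(t)\ge t\omega$. Let $w=q/2$ on $[a,b]$ and $w=q$ on $(b,r]$. Then
\begin{equation}\label{eq:total}
\E[ALG]\ge\int_a^rw\alpha+\frac4{75}\Big(\frac{1-\omega}6-0.017\Big)+0.00866\,\omega.
\end{equation}

The function $\alpha$ is nondecreasing. A $t$-sample and a $(1-t)$-sample can be coupled to cover all agents, so \eqref{eq:cover} gives $\alpha(t)+\alpha(1-t)\ge1$. Put $\delta=(1/2-\alpha(1/3))^+$. Then $\alpha\ge1/2-\delta$ on $[1/3,1/2]$, $\alpha\ge1/2$ on $[1/2,2/3]$, and $\alpha\ge1/2+\delta$ on $[2/3,r]$. Since $\int_{a}^{1/2}w<0.118$ and $\int_{2/3}^rw>0.135$, we get
\[
\int_a^rw\alpha\ge\frac12\int_a^rw=\frac1{75}+0.18\ln2.5>0.17826.
\]
Finally, $4/(75\cdot6)>0.00866$, so \eqref{eq:total} yields
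\[
\E[ALG]\ge0.17826-0.00091+0.00866>\frac1{5.38}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:list}
For all $A$, $j$ and $t\in[r,1]$, we have $\sum_{i\in A}x_{ij}(A,t)\le13$.
\end{lemma}

\begin{proof}
Let $y_i$ attain the maximum in $\ell_{ij}$, and sort the agents by increasing $y_i$. The set $\{i:y_i<P_j(B)\}$ is always a prefix of this order. Hence $\sum_i\ell_{ij}$ is at most the expected maximum prefix sum of the variables $\xi_i-1/2$.

Given $\tau$, these sums form a random walk with steps $\pm1/2$ and upward probability $\tau/t<1/2$. It reaches height $k/2$ with probability at most $(\tau/(t-\tau))^k$. Its expected maximum is thus at most $\tau/(2(t-2\tau))$. Dividing by $\eta_t$,
\[
\sum_{i\in A}x_{ij}\le\frac{\E[\tau\phi(\tau)]}{\E[\tau]},\qquad\text{where }\phi(\tau)=\frac3{1-2\tau/r}.
\]
This is the mean of the increasing convex function $\phi$ under a decreasing density on $[a,b]$. It is at most $(\phi(a)+\phi(b))/2\le(10+15)/2$.
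\end{proof}

\begin{lemma}\label{lem:early}
Fix $t\in[r,1]$. Let $A$ be a $t$-sample and draw $(\tau,B)$ from $A$ as above, so that $B$ is a $\tau$-sample given $\tau$. Then
\[
\E[W(B)]\ge\frac12\E[\tau\alpha(\tau)]+\E[\tau]\Big(\frac{1-\omega(t)}6-0.017\Big).
\]
\end{lemma}

\begin{proof}
For $j\in O_i$, write $P_j=P_j(B)$ and set
\[
\kappa_j=\ind[i\in A\text{ and }\ell_{ij}(A,t)\le\eta_t],\qquad
\bar z_j=\E[\kappa_j\mid i\in A],\qquad \hat P_j=\min\{P_j,p_j\}.
\]
In the first two steps we fix $i$ and $\tau$ and condition on $i\in B$. Let $z_j(B)=\E[\kappa_j\mid B,\tau]$. Its mean is $\bar z_j$.

\emph{Step 1: $z_j(B)$ is close to its mean.} For $k\ne i$, the pairs $(\ind[k\in A],\ind[k\in B])$ are independent. Each has correlation $\rho$, where
\[
\rho^2=\frac{\tau(1-t)}{t(1-\tau)}\le\frac{b(1-r)}{r(1-b)}<0.136^2.
\]
Expand $\kappa_j$ in the orthonormal basis of products of standardized indicators of $A$. Conditioning on $B$ maps each basis function of degree $d$ to $\rho^d$ times the corresponding basis function of $B$. Hence $\operatorname{Var}z_j(B)\le\rho^2/4$, and
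\begin{equation}\label{eq:noise}
\E[(\bar z_j-z_j(B))^+]=\tfrac12\E|z_j(B)-\bar z_j|\le0.034.
\end{equation}

\emph{Step 2: a bundle for agent $i$.} Draw $U$ uniformly from $[0,1]$ and define
\[
S=\{j\in O_i:\bar z_j\ge U\},\quad S_B=\{j\in O_i:z_j(B)\ge U\},\quad T_B=\{j\in S_B:P_j(B)\le p_j\}.
\]
Since $\tau\ge1/3$, we can couple three copies $B_1,B_2,B_3$ of $B$, independently of $U$, so that they cover all agents. Apply \eqref{eq:cover} to the bundle $S\cap T_{B_1}\cap T_{B_2}\cap T_{B_3}$ to get
\[
p(S)-\sum_{k=1}^3p(S\setminus T_{B_k})\le\sum_{k=1}^3v_i(T_{B_k},B_k).
\]
Thus $\E[v_i(T_B,B)]\ge\E[p(S)]/3-\E[p(S\setminus T_B)]$. Also $p(S\setminus T_B)+P(T_B)\le p(S\setminus S_B)+\hat P(S_B)$. Averaging over $U$ and using \eqref{eq:noise},
\begin{equation}\label{eq:bundle}
\E[v_i(T_B,B)-P(T_B)]\ge\sum_{j\in O_i}\Big(\frac{p_j\bar z_j}3-0.034\,p_j-\E[\kappa_j\hat P_j]\Big).
\end{equation}

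\emph{Step 3: the prices.} Now remove the conditioning. In \eqref{eq:dual}, bound the maximum for agent $i$ from below by the average of its values at $O_i$ and $T_B$. Since $\Pr[i\in B\mid\tau]=\tau$, inequality \eqref{eq:bundle} gives
\[
\E[W(B)]\ge\frac12\E[\tau\alpha(\tau)]-0.017\,\E[\tau]+\sum_i\sum_{j\in O_i}\Big(\frac{\E[\tau]p_j\bar z_j}6+\frac12\E\big[(1-\xi_i)P_j-\xi_i\kappa_j\hat P_j\big]\Big).
\]
We have $P_j\ge\kappa_j\hat P_j$ and $\hat P_j=\int_0^{p_j}\ind[P_j>y]\,dy$. Conditioning on $A$ and using the definition of $\ell_{ij}$,
\[
\tfrac12\E\big[(1-\xi_i)P_j-\xi_i\kappa_j\hat P_j\big]\ge-\E\big[\kappa_j(\xi_i-\tfrac12)\hat P_j\big]\ge-p_jt\,\E[\kappa_j\ell_{ij}\mid i\in A].
\]
As $\E[\tau]/6=t\eta_t$, the summand for item $j$ is at least
\[
p_jt\,\E[(\eta_t-\ell_{ij})^+\mid i\in A]=\frac{\E[\tau]}6\,p_j\,\E[1-x_{ij}\mid i\in A].
\]
Summing over $j$ proves the lemma.
\end{proof}

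\section{Optimal Algorithm for Additive Buyers}

With additive valuations the items can be treated separately. We therefore consider one item and write $v_i(A)$ for its value to $i$ under $\sigs_A$.

Fix $t\in[1/2,1]$ and put $\bar t=1-t$. The \emph{discounted value} of an agent $i\in A$ is defined recursively by
\[
\psi_i(\{i\})=v_i(\{i\}),\qquad
\psi_i(A)=t\,v_i(A)+\bar t\min_{k\in A\setminus\{i\}}\psi_i(A\setminus\{k\}).
\]
By induction $\psi_i(A)\le v_i(A)$. The \emph{leader} of $A$ at time $t$ is the agent of largest discounted value, with ties broken by index.

\begin{algorithm}[h]
For each item separately, give the item to the first agent who arrives at a time $t\ge1/2$ and is the leader of $A_t$ at time $t$.
\caption{Additive over items, subadditive over signals}\label{alg:add}
\end{algorithm}

Let $*$ be an agent of largest final value, normalized to $1$. Let $R(A)$ be the final value of the leader of $A$ at time $t$, with $R(\emptyset)=0$.

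\begin{theorem}\label{thm:add}
Algorithm~\ref{alg:add} is $4$-competitive for valuations that are additive over items and subadditive over signals.
\end{theorem}

\begin{proof}
The load is $1$ from time $1/2$ on, so $q(t)=1/(2t)$ there. Let $N=[n]\setminus\{*\}$ and let $B_t$ be a $t$-sample of $N$. By Lemma~\ref{lem:offer} and Lemma~\ref{lem:rival} below,
\begin{equation}\label{eq:add}
\E[ALG]\ge\int_{1/2}^1\frac{\E[R(A_t)]}{2t^2}\,dt\ge\int_{1/2}^1\frac{\E\min\{t,\psi_*(B_t\cup\{*\})\}}{2t^2}\,dt.
\end{equation}

Put $f(B)=v_*(B\cup\{*\})$. For $x\in(0,1/2)$, consider the family
\[
\mathcal F_x=\{S\subseteq N:f(N\setminus S)<x\}.
\]
It is closed under supersets. By \eqref{eq:cover}, it is \emph{intersecting}, meaning that no two members (equal or not) are disjoint. Also by \eqref{eq:cover}, $f(S)>1-x$ for $S\in\mathcal F_x$. Let $d_x(B)=\min_{S\in\mathcal F_x}|B\cap S|$, which is $\infty$ if the family is empty. Deleting fewer than $d_x(B)$ agents from $B$ leaves $f\ge x$.

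Unrolling the recursion gives $\psi_*(B\cup\{*\})=\sum_{l\ge0}t\bar t^{\,l}f(B^{(l)})$. Here $B^{(0)}=B$, and each later set deletes one more agent until none is left. Write
\[
f=\int_0^{1/2}\big(\ind[f\ge x]+\ind[f>1-x]\big)\,dx.
\]
The first indicator is $1$ at $B^{(l)}$ for all $l<d_x(B)$. The second is $1$ at $B^{(0)}$ if $B\in\mathcal F_x$, and in that case $d_x(B)\ge1$. Therefore
\[
\psi_*(B\cup\{*\})\ge\int_0^{1/2}Q_{x,t}(B)\,dx,\qquad
Q_{x,t}(B)=\begin{cases}2t&\text{if }B\in\mathcal F_x,\\1-\bar t^{\,d_x(B)}&\text{otherwise.}\end{cases}
\]
Since $Q_{x,t}\le2t$, the integral is also at most $t$. It thus bounds the minimum in \eqref{eq:add} from below. We use the following inequality, proved in the appendix.

\begin{claim}\label{cl:family}
Let $\mathcal F$ be an intersecting family of subsets of a finite set $N$, closed under supersets. Define $d$ and $Q_t$ from $\mathcal F$ as above. Then $\int_{1/2}^1\E[Q_t(B_t)]\,t^{-2}\,dt\ge1$.
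\end{claim}

Applying the claim for each $x$ gives $\E[ALG]\ge\frac12\int_0^{1/2}dx=\frac14$.
\end{proof}

\begin{lemma}\label{lem:rival}
If $*\notin B$ and $A=B\cup\{*\}$, then $tR(A)+\bar tR(B)\ge\min\{t,\psi_*(A)\}$.
\end{lemma}

\begin{proof}
If $*$ leads $A$, then $R(A)=1$. Otherwise some $k\in B$ leads $A$, and
\[
\psi_*(A)\le\psi_k(A)\le t\,v_k(A)+\bar t\,\psi_k(B)\le tR(A)+\bar tR(B).
\]
The last step holds because the final value of the leader of $B$ is at least her discounted value, which is at least $\psi_k(B)$.
\end{proof}

\section{Lower Bounds}

The lower bounds use the fact that, as in \cite{FMMR}, a valuation function is revealed only when its agent arrives. We attach independent uniform arrival times to the agents and write $\nu(X)=|X|/m$.

\subsection{Buyers and Informants}

Take large integers $\Lambda,h,M$ and an integer $L\ge0$. There are $h$ pairs of agents, each with a \emph{buyer} and an \emph{informant}. Assign each \emph{level} $1,\dots,L$ to an independent uniformly random pair. Let $\lambda_k$ be the largest level assigned to pair $k$, or $-1$ if there is none. Draw $e_k$ independently and uniformly from $[M]$.

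Informant $k$ has valuation zero and signal $\Lambda^{e_k}$. Buyer $k$ has signal zero. Her value for $X$ is $\Lambda^{\lambda_k-e_k}\nu(X)$ times her informant's signal, so her final value is $\Lambda^{\lambda_k}\nu(X)$.

We also allow a fixed, independently drawn \emph{background} of further agents. Their values ignore the pairs' signals, and their optimal welfare is at most $1$. For a given algorithm, let $\bar q(t)$ be the expected fraction of items still available at time $t$ when $L=0$.

\begin{lemma}\label{lem:pairs}
Fix $\gamma\in[3/4,1)$ and draw $L\ge1$ with $\Pr[L=l]=(1-\gamma)\gamma^{l-1}$. Then
\[
\E\Big[\frac{ALG}{OPT}\Big]\le\frac{1-\gamma}\gamma\int_{\sqrt{1-\gamma}}^1\bar q(t)\max\Big\{\frac1{2u^3},\frac1{u^2}\Big\}\,du+\frac2\Lambda+o(1),
\]
where $t\ge0$ is given by $u^2=1-\gamma+\gamma t^2$. The error tends to zero, uniformly over algorithms, as $M\to\infty$ and then $h\to\infty$.
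\end{lemma}

The proof is in the appendix. It reduces the instance to a secretary problem in which a level is seen only when both members of its pair have arrived, and can be selected only if the buyer is second.

\begin{theorem}\label{thm:four}
No algorithm has competitive ratio below $4$, even for one item and valuations that are linear in the signals.
\end{theorem}

\begin{proof}
Use one item and no background. With $\bar q\le1$, the main term in Lemma~\ref{lem:pairs} is at most $1/(4\gamma)$. Let $\Lambda\to\infty$ and $\gamma\to1$.
\end{proof}

\subsection{XOS Buyers Are Strictly Harder}\label{sec:sep}

We add a background that forces any good algorithm to allocate many items early.

\begin{theorem}\label{thm:sep}
No algorithm is $4.04$-competitive for valuations that are XOS over items and subadditive over signals.
\end{theorem}

\begin{proof}
\emph{The background.} Take $K$ large, $\varepsilon=K^{-2}$, and $D$ much larger than $K^4$. The items are all functions $x:[D]^K\to[K]$. For $i\in[K]$ and $k\in[D]^K$, let $C_{ik}=\{x:x(k)=i\}$, and let $\sigma^k=(k_1,\dots,k_K,KD-\sum_ik_i)$.

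Draw $k^*$ uniformly from $[D]^K$. The background consists of $K$ \emph{bidders} and one agent with valuation zero. Their signal vector is $\sigma^{k^*}$. Writing $\sigs'$ for the signals of these $K+1$ agents, bidder $i$ has valuation
\[
v_i(X,\sigs)=\max_{k:\,k_i=k^*_i}\ \frac{1+\ind[\sigs'\ge\sigma^k]}2\,\nu(X\cap C_{ik}).
\]
This function reveals only $k_i^*$, and it is monotone and XOS over items. It is subadditive over signals because changing the signals changes it by a factor of at most $2$.

All vectors $\sigma^k$ have the same sum, so at the true signals only the term $k=k^*$ is doubled. The optimal welfare of the background is $1$, attained by the partition $(C_{ik^*})_i$.

\emph{The bidders must be served early.} Let $L=0$. Call $k$ \emph{biased} for bidder $i$ and a set $Z$ if $\nu(Z\cap C_{ik})>\nu(Z)/K+\varepsilon$. For fixed $i$, the functions $\ind_{C_{ik}}-1/K$ are orthogonal in $L^2(\nu)$ and have norm at most $1$. By Bessel's inequality, at most $\varepsilon^{-2}$ indices are biased for any $Z$.

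While two bidders have not arrived, the algorithm's view depends on their coordinates of $k^*$ only through their sum. This sum takes fewer than $2D$ values. Hence any list of $\varepsilon^{-2}$ guesses contains a specified one of the two coordinates with probability at most $2/(\varepsilon^2D)$.

Let $J_i$ be the available set when bidder $i$ arrives, and let $X_i\subseteq J_i$ be her bundle. Put $y_i=\min\{\nu(X_i),\nu(J_i)/K\}$. Suppose that at least two bidders arrive after $i$. By the guessing bound, except with probability $4/(\varepsilon^2D)$, no $k$ with $k_i=k_i^*$ is biased for $J_i$, and $k^*$ is not biased for $X_i$. In that event
\[
v_i(X_i)\le y_i/2+\nu(X_i)/K+\varepsilon.
\]
Every bidder's value is at most $1/K$, and the pairs contribute at most $1/\Lambda$ in total. Therefore
\[
\E[ALG]\le\frac12\E\sum_iy_i+\frac4K+\frac{4K^4}D+\frac1\Lambda.
\]

Let $z_t$ be $1$ minus the sum of the $y_i$ over bidders arrived by time $t$. It is at least the available fraction at time $t$. Each bidder therefore multiplies $z$ by at least $1-1/K$. With high probability, $(1-t)K+o(K)$ bidders arrive after $t$, uniformly in $t$. Thus $\bar q(t)\le e^{1-t}\E[z_1]+o(1)$ as $K\to\infty$.

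Suppose the algorithm is $4.04$-competitive. Since $OPT\ge1$, we get $\E[z_1]\le1-2/4.04+o(1)$. For sufficiently large parameters it follows that
\[
\bar q(t)\le0.505\,e^{1-t}\qquad\text{for all }t.
\]

\emph{Too few items remain for the pairs.} Apply Lemma~\ref{lem:pairs} with $\gamma=15/16$. At $u=0.4,\ 0.5,\ 1$ we have $t^2=0.104,\ 0.2,\ 1$, and $0.505e^{1-t}$ is at most $1,\ 0.88,\ 0.51$, respectively. Both $e^{1-t}$ and $u$ are convex in $t$. Checking endpoints therefore gives
\[
1-\bar q\ge1.2(u-0.4)\ \text{ for }u\in[0.4,0.5],\qquad 1-\bar q\ge0.12+0.74(u-0.5)\ \text{ for }u\in[0.5,1].
\]
The integral in the lemma equals $4$ when $\bar q\equiv1$. These two bounds reduce it by at least $0.03+0.12+0.74(\ln2-1/2)>0.2929$. The main term is thus at most
\[
\frac{4-0.2929}{15}<0.2472<\frac1{4.04}.
\]
For large $\Lambda,h,M$ this is a contradiction.
\end{proof}

\appendix
\section{Missing Proofs}

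\begin{proof}[Proof of Lemma~\ref{lem:offer}]
Fix an item $j$. Let $H(A,t)$ be the probability that $j$ has not been offered by time $t$, given $A_t=A$. We show $H(A,t)\ge q(t)$ by induction on $k=|A|$. The case $k=0$ is trivial. For $k\ge1$, condition on the last arrival and its time $u$:
\begin{align*}
H(A,t)&=\int_0^t\frac{u^{k-1}}{t^k}\sum_{i\in A}\big(1-\Pr[j\in X_i(A,u)]\big)H(A\setminus\{i\},u)\,du\\
&\ge t^{-k}\int_0^tu^{k-1}(k-c(u))q(u)\,du=q(t).
\end{align*}
The last equality holds because the integrand is the derivative of $u^kq(u)$.

Now suppose $i$ arrives at time $t$, and condition on the set of earlier agents and on her offer $X$. Each item of $X$ is available with probability at least $q(t)$. Using supporting weights for $v_i(X)$, her expected final value is at least $q(t)v_i(X)$. Integrating over $t$ and summing over $i$ proves the lemma, since $\Pr[i\in A_t]=t$.
\end{proof}

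\begin{proof}[Proof of Claim~\ref{cl:family}]
If $\mathcal F$ is empty then $Q_t\equiv1$ and equality holds. Otherwise let $\mu(p)=\Pr[B_p\in\mathcal F]$, which lies in $(0,1)$ for $0<p<1$. We have $d(B)=0$ exactly when $N\setminus B\in\mathcal F$. Hence $\Pr[d(B_t)=0]=\mu(\bar t)$.

We use two standard facts about an increasing event on finitely many independent bits, each equal to $1$ with probability $p$ \cite[Sections 2.4--2.5]{Grimmett}.
\begin{itemize}
\item[(a)] The ratio $\log\mu(p)/\log p$ is nonincreasing in $p$. So if $\mu(p_0)=p_0^k$, then $\mu(p)\le p^k$ for $p\le p_0$ and $\mu(p)\ge p^k$ for $p\ge p_0$.
\item[(b)] (Russo's formula.) The derivative in $p$ of the probability of the event is the expected number of pivotal bits.
\end{itemize}
If $d(B)=1$, then $B$ contains an element pivotal for the event $\{d\ge1\}$. By (b),
\begin{equation}\label{eq:russo}
\Pr[d(B_t)=1]\le t\,\mu'(\bar t).
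\end{equation}

Write $\zeta=\mu(1/2)=2^{-k}$. Since $\mathcal F$ is intersecting, $\zeta\le1/2$. Note that $p^k=\zeta^{\log_2(1/p)}$ is concave in $\zeta$ for $p\ge1/2$ and convex in $\zeta$ for $p\le1/2$. As $\int_{1/2}^1t^{-2}dt=1$, we must show that
\[
\Delta:=\int_{1/2}^1\frac{\E[Q_t]-1}{t^2}\,dt\ge0,\qquad\text{where}\quad
\E[Q_t]-1=(2t-1)\mu(t)-\E\big[\bar t^{\,d}\,\ind[B_t\notin\mathcal F]\big].
\]

\emph{Case 1: $\zeta\ge1/4$.} Pointwise, $Q_t\ge t(\ind[B\in\mathcal F]+\ind[d\ge1])$. By (a), $\E[Q_t]\ge t(1+t^k-\bar t^{\,k})$. The function $t^k-\bar t^{\,k}$ is concave in $\zeta$ and equals $2t-1$ at both $k=1$ and $k=2$. So $\E[Q_t]\ge2t^2$, which gives $\Delta\ge0$.

For the next two cases, use
\[
\bar t^{\,d}\,\ind[B\notin\mathcal F]\le\bar t^{\,2}\,\ind[B\notin\mathcal F]+(1-\bar t^{\,2})\ind[d=0]+t\bar t\,\ind[d=1].
\]
With \eqref{eq:russo} and the identity $2t-1+\bar t^{\,2}=t^2$, this yields
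\[
\frac{\E[Q_t]-1}{t^2}\ge\mu(t)-\frac{\bar t^{\,2}}{t^2}-\frac{1+\bar t}{1-\bar t}\,\mu(\bar t)-\bar t\,\mu'(\bar t).
\]
Integrate, treating the last term by parts, and apply (a) to $\mu(p)$ for $p\le1/2$. We obtain
\begin{equation}\label{eq:delta}
\Delta\ge\int_{1/2}^1\mu(t)\,dt-G(k),\qquad
G(k)=\frac32-2\ln2+\frac\zeta2+\int_0^{1/2}\frac{2p^{k+1}}{1-p}\,dp.
\end{equation}
Direct integration gives $G(2)=7/24$. For $k\ge5$ we have $G(k)\le\frac32-2\ln2+\frac1{64}+\frac1{224}<0.134$.

\emph{Case 2: $1/32\le\zeta\le1/4$.} By (a) and \eqref{eq:delta}, $\Delta\ge\int_{1/2}^1t^k\,dt-G(k)$. The right side is concave in $\zeta$. It equals $0$ at $k=2$ and exceeds $21/128-0.134>0$ at $k=5$. So $\Delta\ge0$.

\emph{Case 3: $\zeta\le1/32$ and $\mu(3/4)\ge(3/4)^4$.} By (a) and \eqref{eq:delta},
\[
\Delta\ge\int_{3/4}^1t^4\,dt-0.134>0.152-0.134>0.
\]

\emph{Case 4: $\mu(3/4)=\chi\,(3/4)^4$ with $\chi\le1$.} By (a), $\mu(p)\le\chi p^4$ for $p\le3/4$ and $\mu(p)\ge\chi p^4$ for $p\ge3/4$. Delete each element of $B_t$ independently with probability $\bar t$. The result is a $t^2$-sample. Given $B_t$, it has $d=0$ with probability at least $\bar t^{\,d(B_t)}$. Hence $\E[\bar t^{\,d(B_t)}]\le\mu(1-t^2)$, where $1-t^2\le3/4$. Therefore
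\[
\Delta\ge\chi\Big(\int_{3/4}^1(2t-1)t^2\,dt-\int_{1/2}^1\frac{(1-t^2)^4}{t^2}\,dt\Big)\ge\chi\,(0.149-0.117)\ge0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pairs}]
Condition on all arrival times; we may even reveal them to the algorithm.

\emph{Hiding the levels.} In each pair whose buyer comes first, replace $e_k$ by $\lambda_k+e_k$. This changes the joint law by at most $h\,\E[L+1]/M=o(1)$ in total variation, which suffices because $ALG/OPT\in[0,1]$. After the change, the first member of a pair reveals nothing about the levels, and the second reveals $\lambda_k$.

Number the pairs in order of completion. Let $b_j=1$ if the buyer of pair $j$ arrives second, and $b_j=0$ otherwise. Over the random times, the $b_j$ are independent fair bits. With high probability pair $j$ is completed at time $\sqrt{j/h}+o(1)$, uniformly in $j$. The positions of the levels are uniform in $[h]$ and independent of the times.

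The ratio $ALG/OPT$ is at most $2/\Lambda$ plus the fraction of items given to the buyer of level $L$. After $j$ completions, a given incomplete pair holds level $L$ with conditional probability at most $1/(h-j)$. Also, level $L$ lies among the last $\sqrt h$ pairs with probability $O(1/\sqrt h)$. So items given to buyers of incomplete pairs contribute $O(1/\sqrt h)$, and we ignore them.

\emph{After a level has been seen.} Put $\theta_j=1-\gamma+\gamma j/h$. Suppose the largest level seen in the first $j$ pairs is $l\ge1$. The posterior probability of $L=l+k$ is then proportional to $\gamma^k(1-j/h)^k$. Thus $L=l$ with probability $\theta_j$. The next pair shows a larger level with probability $1-\theta_j/\theta_{j+1}=\gamma/(h\theta_{j+1})$.

Let $V_j$ be the best possible probability that an item available in this state goes to the buyer of level $L$. Backward induction gives
\[
V_h=0,\qquad V_{j-1}=V_j+\frac{b_j\gamma}{h\theta_j}(\theta_j-V_j)^+.
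\]
Define $V(\theta)=\sqrt\theta-\theta$ for $\theta\ge1/4$, and $V(\theta)=1/4$ for smaller $\theta$. It satisfies $V(1)=0$ and $-V'=(\theta-V)^+/(2\theta)$. Set
\[
U_j=\sum_{k>j}\frac{b_k\gamma}{h\theta_k}\big(\theta_k-V(\theta_k)\big)^+,\qquad \epsilon=\max_j|U_j-V(\theta_j)|.
\]
By Kolmogorov's maximal inequality and convergence of Riemann sums, $\epsilon\to0$ in probability. The recursion is monotone in $V_j$, and $U_j+\epsilon\ge V(\theta_j)$. Backward induction therefore gives $V_j\le U_j+\epsilon\le V(\theta_j)+2\epsilon$.

\emph{The first level seen.} No level lies in the first $j$ pairs with probability $(1-\gamma)(1-j/h)/\theta_j$. So the first level appears at pair $j$ with probability $(1-\gamma)/(h\theta_{j-1}\theta_j)$. Until then the run has the same law as for $L=0$. Each item still available reaches the buyer of level $L$ with probability at most
\[
V(\theta_j)+b_j\big(\theta_j-V(\theta_j)\big)^++2\epsilon.
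\]

We sum this over $j$, weighted by the probability above and by the available fraction in the run with $L=0$. That fraction is bounded and monotone in $j$. Summation by parts and the maximal inequality thus let us replace $b_j$ by $1/2$ at cost $o(1)$. The same monotonicity lets us replace the completion times by $\sqrt{j/h}$. Since $V+(\theta-V)^+/2=\max\{1/4,\sqrt\theta/2\}$, the expected total is at most
\[
(1-\gamma)\int_0^1\bar q(\sqrt x)\,\frac{\max\{1/4,\sqrt\theta/2\}}{\theta^2}\,dx+o(1),\qquad\theta=1-\gamma+\gamma x.
\]
Substituting $u=\sqrt\theta$ gives the stated bound.
\end{proof}

\end{document}
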